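# The critical window and exact failure exponents for bootstrap percolation on random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Koch and Makai located the threshold $a_c$ for $r$-neighbour bootstrap percolation on the binomial random $k$-uniform hypergraph up to a factor $1+o(1)$, with failure probability $e^{-\Omega(a_c)}$. Throughout their range of parameters, we prove that the transition is Gaussian, in a window of width $\Theta(\sqrt{a_c})$ around an explicit centre. This centre can be arbitrarily many window widths away from $a_c$. We determine the exact exponent of the failure probability on both sides, from the edge of the window up to deviations of order $a_c$. We also find the final size in both phases, and extend the threshold to large constant average degree.

## 1. Introduction

Fix $k,r\ge2$. In $H=H_k(n,p)$, each $k$-subset of $V=[n]$ is an edge independently with probability $p$. Two vertices are neighbours if they share an edge. Start with $a$ infected vertices, the *seeds*, and repeatedly infect every vertex with at least $r$ distinct infected neighbours. The final infected set $A_f$ is the *closure* of the seeds. By symmetry, we may take the seed set to be fixed rather than uniformly random.

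Except in Corollary 4, we assume that $n\to\infty$ along some sequence and that
$$n^{-1}\ll n^{k-2}p\ll n^{-1/r}.\tag{1}$$
Let $\eta=2k-3$ if $r=2$, and $\eta=1$ if $r\ge3$. Put
$$\lambda=-\log(1-p),\qquad q=\lambda\binom{n-1}{k-2},\qquad d=nq,\qquad D=\frac d{k-1},$$
$$\kappa=\frac{\eta}{(r-1)!},\qquad \tau=(\kappa nq^r)^{-1/(r-1)},\qquad \varepsilon=q\tau=(\kappa d)^{-1/(r-1)}.$$
Then $\tau=\kappa n\varepsilon^r$, and (1) says exactly that $\tau\to\infty$ and $\varepsilon\to0$. Write $\mathrm{Perc}$ for the event $|A_f|>n-n/d$.

### 1.1 Previous results

The best previous result for $k\ge3$ that I know of is due to Kang, Koch and Makai [5]. Their scale $a^*$ is $\tau$ with $q$ replaced by $\binom n{k-2}p$, so $a^*=\tau+O(\varepsilon)$. Put $a_c=(1-1/r)a^*$. They prove that for fixed $\delta>0$, with probability $1-e^{-\Omega(a^*)}$,

- $|A_f|\le a^*$ if $a\le(1-\delta)a_c$;
- $|A_f|=(1-o(1))n$ if $a\ge(1+\delta)a_c$.

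More is known for graphs ($k=2$). Janson, Łuczak, Turova and Vallier [4] found the Gaussian window and the final sizes. When $a/a_c$ tends to a limit different from $1$, the failure exponent was found by Angel and Kolesnik [2] below the threshold and by Torrisi, Garetto and Leonardi [10] above it. At distance $\sqrt\tau\ll\Delta\ll\tau$ from the threshold, Kang and Makai [6] bounded the failure probability by $e^{-c\Delta^2/\tau}$, with a non-sharp constant $c$. Gaussian limits in other locally tree-like graph models appear in [1, 8].

The analysis for $G(n,p)$ uses the fact that different vertices acquire infected neighbours independently. This fails for $k\ge3$.

### 1.2 The centre of the window

For $i_1,\dots,i_{k-1}\in\{0,\dots,r\}$, let
$$J(i_1,\dots,i_{k-1})=\min\{j\ge0:\ \#\{l:i_l+j\ge r\}\le j\}.$$
This is the final number of infected vertices in a clique whose $l$th vertex has $i_l$ infected neighbours outside the clique. For $z=(z_0,\dots,z_r)$ and $1\le j\le k-1$, define
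$$P_j(z)=\sum_{J(i_1,\dots,i_{k-1})=j}z_{i_1}\cdots z_{i_{k-1}}.$$
For $\theta\in[0,\infty)^{k-1}$, let $\pi_i(\theta)=\mathbb P(\min\{r,\sum_j jN_j\}=i)$, where the $N_j$ are independent Poisson variables with means $\theta_j$.

Given $t\ge0$, consider the following equations for a probability vector $z$ and a real number $\alpha$:
$$z_r=t/n,\qquad \theta_j=DP_j(z),\qquad z_i=(1-\alpha)\pi_i(\theta)\quad(0\le i<r).\tag{2}$$
By Lemma 5, they have a unique solution when $t=O(\tau)$ and $\varepsilon$ is small. Define
$$\mathcal A(t)=n\alpha,\qquad \hat a=\max_{0\le t\le2\tau}\mathcal A(t),\qquad \Sigma(t)=\frac{\eta\tau}{r}\Big(\frac t\tau\Big)^r,$$
and let $\hat t$ be the maximiser. Informally, $\mathcal A(t)$ is the number of seeds that balances an infected set of size $t$. For $k=2$, $\hat a$ is the centre used in [4], with $\lambda$ in place of $p$.

### 1.3 New results

Let $\Phi$ be the standard normal distribution function.

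**Theorem 1 (critical window).** *Uniformly in $a$,*
$$\mathbb P(\mathrm{Perc})=\Phi\bigg(\frac{a-\hat a}{\sqrt{\eta\tau/r}}\bigg)+o(1).$$
*Moreover $\hat a=a_c+(c_{k,r}+o(1))\varepsilon\tau$, where*
$$c_{k,2}=\frac{3k^2-6k+2}{6(2k-3)},\qquad c_{k,3}=\frac14-(k-2)^2,\qquad c_{k,r}=\frac1{r+1}\quad(r\ge4).$$

Thus $a_c$ lies outside the window whenever $d\ll n^{(r-1)/(r+2)}$. In that range, $\lfloor a_c\rfloor$ seeds percolate with high probability if $r=3$ and $k\ge3$, and with probability $o(1)$ in all other cases.

Let $h(y,m)=y\log(y/m)-y+m$, with $h(0,m)=m$, and define
$$\mathcal I(\gamma)=\begin{cases}\dfrac{(r-1)^2}{r}\,(1-\gamma+\gamma\log\gamma),&0<\gamma\le1,\\[2mm] \displaystyle\min_{y\ge0}h\Big(y,\ \tfrac1r\big(y+\gamma(1-\tfrac1r)\big)^r\Big),&\gamma>1.\end{cases}$$
Up to normalisation, these are the graph rates of [2] and [10]. Let $\mathrm{Fail}$ be the event $\mathrm{Perc}$ if $a<\hat a$, and its complement if $a>\hat a$.

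**Theorem 2 (exact exponents).** *If $a=\Theta(\tau)$ and $|a-\hat a|\gg\sqrt\tau$, then*
$$-\log\mathbb P(\mathrm{Fail})\sim\frac\tau\eta\,\mathcal I(a/\hat a).$$
*If also $|a-\hat a|=o(\tau)$, this is asymptotic to $r(a-\hat a)^2/(2\eta\tau)$. If $\limsup a/a_c<1$, the event $|A_f|>a^*$ has the same exponent as $\mathrm{Fail}$.*

**Theorem 3 (final size).**

(i) *Suppose $a=\Theta(\tau)$ and $(\hat a-a)/\sqrt\tau\to\infty$. Let $t_a<\hat t$ solve $\mathcal A(t_a)=a$. Then*
$$\frac{\mathcal A'(t_a)\,(|A_f|-t_a)}{\sqrt{\Sigma(t_a)}}\ \Longrightarrow\ N(0,1).$$

(ii) *Suppose $a=o(n)$ and $(a-\hat a)/\sqrt\tau\to\infty$. Put $\ell=\lfloor\frac{r-1}{k-1}\rfloor$ and $b_n=nD^\ell e^{-D}/\ell!$. If $b_n\to\infty$, then $(n-|A_f|)/b_n\to1$ in probability. If $b_n\to b<\infty$, then $n-|A_f|$ converges in law to $\mathrm{Poisson}(b)$. In particular, $A_f=V$ with high probability if and only if $D-\log n-\ell\log\log n\to\infty$.*

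**Corollary 4 (bounded degree).** *There is $C_0=C_0(k,r)$ such that, whenever $d,\tau\ge C_0$ and $C_0\sqrt\tau\le|a-\hat a|\le\hat a/2$,*
$$\mathbb P(\mathrm{Fail})\le\exp\Big(-\frac{\tau}{2\eta}\mathcal I(a/\hat a)\Big).$$
*In particular, for every fixed $d\ge C_0$, the transition occurs in a window of width $O(\sqrt n)$ around $\hat a$.*

To my knowledge, all these results are new for $k\ge3$. For $\sqrt\tau\ll|a-\hat a|\ll\tau$, Theorem 2 also sharpens the graph bound of [6].

### 1.4 Method and tools

We expose one infected vertex at a time, as in [4, 9]. We compare this exploration with a *local process* that evolves separately on the components of a very sparse Poisson hypergraph. We compute the mean of the local process by a tree recursion, and its Laplace transform by a ratio induction of the kind used in cluster expansions. The key step is to release the seeds gradually. This keeps the exploration queue short, so the comparison error is $o(\sqrt\tau)$ in the window, however slowly $d$ grows.

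Besides elementary estimates, we use two standard results.

- **Mecke formula** [7, Theorem 4.4]. If $\Pi$ is a Poisson process with finite diffuse intensity $\mathsf m$, and $f\ge0$, then
$$\mathbb E\sum_{\Gamma\subset\Pi,\,|\Gamma|=m}f(\Gamma,\Pi\setminus\Gamma)=\frac1{m!}\int\mathbb Ef(\{x_1,\dots,x_m\},\Pi)\,d\mathsf m^{\otimes m}.$$
- **Gärtner–Ellis theorem** [3, Theorem 2.3.6]. Suppose $s_n\to\infty$ and $s_n^{-1}\log\mathbb Ee^{s_n\langle\beta,Z_n\rangle}$ converges for all $\beta\in\mathbb R^m$ to a finite differentiable function. Then $Z_n$ satisfies the large deviation principle with speed $s_n$, and its rate is the Legendre transform of that function.

Throughout, $K\ge2$ is a constant and $T=K\tau$. Constants $c,C>0$ and implicit constants may depend on $k,r,K$ and other fixed parameters.

## 2. The curve $\mathcal A$

**Lemma 5.** *For small $\varepsilon$ and $0\le t\le T$, the system (2) has a unique solution. We have $\mathcal A(u\tau)=\tau g(u,\varepsilon)$, where $g$ depends only on $k,r$ and is analytic near $[0,K]\times\{0\}$. Moreover*
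$$g(u,0)=u-u^r/r,\qquad \partial_\varepsilon g(1,0)=c_{k,r}.$$

*Proof.* Put $t=u\tau$, $x=t/n=\kappa u\varepsilon^r$ and $w=qt=u\varepsilon$. Since $J\ge1$ exactly when some entry equals $r$, each $\tilde P_j=P_j/z_r$ is a polynomial. With $z_r=x$, the system becomes
$$\theta_j=\frac{w\tilde P_j(z)}{k-1},\qquad z_i=\frac{(1-x)\pi_i(\theta)}{1-\pi_r(\theta)}\quad(i<r),\qquad \alpha=\frac{x-\pi_r(\theta)}{1-\pi_r(\theta)}.\tag{3}$$
Every solution has $\theta=O(w)$. For small $w$, the first two equations say that $\theta$ is a fixed point of a contraction of $[0,1]^{k-1}$. This gives existence and uniqueness. At $w=0$ the equation is $\theta=0$, so the implicit function theorem shows that $\theta$ is analytic in $(x,w)$ near $(0,0)$.

Write $\theta_{\ge j}=\sum_{i\ge j}\theta_i$ and $m=k-2$. The definition of $J$ gives
$$\theta_1=w(1-z_{r-1}-x)^m,\qquad \theta_{\ge1}=D\big(1-(1-x)^{k-1}\big)=w\big(1-\tfrac m2x+O(x^2)\big).$$
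Hence $\theta_{\ge2}=O(\varepsilon(z_{r-1}+x))$. Also $z_{r-1}=O(\theta_1^{r-1}+\theta_{\ge2})$. It follows that $\theta_{\ge2}=O(\varepsilon^r)$, and then
$$\theta_1=w+O(\varepsilon^r),\qquad z_i=\frac{w^i}{i!}+O(\varepsilon^{i+1})\quad(i<r),\qquad \theta_{\ge2}=\frac{mw^r}{(r-1)!}+O(\varepsilon^{r+1}).$$

Suppose $r\ge3$. The event $J\ge3$ requires three distinct entries that are at least $r$, $r-1$ and $r-2$, respectively. Thus $\theta_{\ge3}=m(m-1)wz_{r-1}z_{r-2}+O(\varepsilon^{2r-1})$. The difference $\pi_r-\mathbb P(N_1\ge r)$ is $O(\varepsilon^{r+2})$ for $r\ge4$. For $r=3$ it is $\theta_1\theta_2+\theta_{\ge3}+O(\varepsilon^5)$. Therefore
$$\pi_r=\frac{w^r}{r!}-\frac{rw^{r+1}}{(r+1)!}+\mathbf 1_{\{r=3\}}\frac{m^2w^4}2+O(\varepsilon^{r+2}).$$

Suppose $r=2$. Then $z_0=(1-x)/(1+\theta_1)$ and $\theta_1=wz_0^m$, so
$$\theta_1=w-mw^2+\tfrac12m(3m+1)w^3-mxw+O(\varepsilon^4).$$
Consequently
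$$\pi_2=1-e^{-\theta_{\ge1}}(1+\theta_1)=\frac{2m+1}2w^2+\frac m2xw-\Big(\frac{3m(m+1)}2+\frac13\Big)w^3+O(\varepsilon^4).$$

In both cases $\alpha$ is analytic in $(u,\varepsilon)$ and vanishes to order $r$ at $\varepsilon=0$. So $g=\alpha/(\kappa\varepsilon^r)$ is analytic. By (3), $g=u-\pi_r/(\kappa\varepsilon^r)+O(\varepsilon^2)$, and the expansions give the stated values. ∎

The function $\partial_ug(u,0)=1-u^{r-1}$ has a single zero on $[0,K]$, and it is simple. Hence
$$\hat t=\tau(1+O(\varepsilon)),\qquad \hat a=\tau\big(1-1/r+c_{k,r}\varepsilon+O(\varepsilon^2)\big).$$
This proves the second assertion of Theorem 1.

Also $\mathcal A(0)=0$. On $[0,T]$ we have $\mathcal A''=O(1/\tau)$, and $\mathcal A'(t)$ has the sign of $\hat t-t$, with $|\mathcal A'(t)|\asymp|t-\hat t|/\tau$. Integrating gives
$$\mathcal A(t_0)-\mathcal A(t)\ge\frac{c(t_0-t)^2}\tau\quad(t\le t_0\le\hat t),\qquad \hat a-\mathcal A(t)\asymp\frac{(t-\hat t)^2}\tau\quad(t\le T).\tag{4}$$

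## 3. The exploration and the local process

Let $\Pi$ be a Poisson process on $\binom V{k-1}\times(0,\infty)$ in which each $(k-1)$-set arrives at rate $\lambda$. We call its points $(f,s)$ *links*. Links containing a given vertex arrive at rate $q$. Almost surely, link times are distinct non-integers.

A *schedule* gives each seed a deterministic integer release time in $[0,T]$. Let $\sigma(t)$ be the number of seeds released by time $t$.

**The exploration.** Let $I_0$ be the set of seeds released at time $0$, and let $U_0=\emptyset$. At step $t\ge1$, provided $I_{t-1}\ne U_{t-1}$, do the following.

1. Choose $u_t\in I_{t-1}\setminus U_{t-1}$ that was infected earliest, breaking ties by label. Put $U_t=U_{t-1}\cup\{u_t\}$.
2. For each $(k-1)$-set $f$ disjoint from $U_t$, declare $f\cup\{u_t\}$ an edge if and only if there is a link $(f,s)$ with $t-1<s\le t$. Call such a link *realised*.
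3. Let $I_t$ be the closure, under the edges found so far, of the seeds released by time $t$.

Put $Q_t=|I_t|-t$. The exploration stops at $T_*=\min\{t:Q_t=0\}$. Each $k$-set is examined at most once, with conditional success probability $1-e^{-\lambda}=p$. Deciding the unexamined $k$-sets independently therefore produces $H_k(n,p)$. At time $T_*$, all edges meeting $I_{T_*}$ have been found. Hence
$$|A_f|\ge T_*,\qquad\text{with equality if }\sigma(T_*)=a.\tag{5}$$

**The local process.** We define an increasing family of sets $(X_t)_{0\le t\le T}$, starting from $X_0=I_0$. A link $(f,s)$ is *accepted* if $f\cap X_{s-}=\emptyset$. The *load* of a vertex $v$ outside the current set $X$ is
$$\sum(1+|f\cap X|),$$
summed over the links $(f,s)$ accepted so far that contain $v$. At each release time or link time, add the newly released seeds, and then repeatedly add vertices of load at least $r$.

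Let $\Pi_T$ be the set of links with times at most $T$. The local process evolves separately on each connected component of $\Pi_T$.

A *cluster* is a nonempty finite connected set $\Gamma$ of links with times at most $T$. Write $V(\Gamma)$ for its vertex set. Its *events* are its link times and the release times of the seeds in $V(\Gamma)$. We call $\Gamma$:

- a *tree* if $|V(\Gamma)|=1+(k-2)|\Gamma|$;
- *active* if it contains a seed or $|\Gamma|\ge r$;
- *heavy* if it contains a seed or $|\Gamma|\ge r+1$.

For $B\ge0$, call $\Gamma$ *$B$-bad* if at least one of the following holds:

- it is active and is not a tree;
- it is active and has two link times within distance $1$;
- it is heavy and has a link time within distance $B+1$ of another event.

Let $R_B$ be the number of vertices in $B$-bad components of $\Pi_T$. It is nondecreasing in $B$, and constant for $B\ge T$.

**Lemma 6.** *If $t\le\min(T,T_*)$ is an integer and $B\ge\max_{s\le t}Q_s$, then $\big||I_t|-|X_t|\big|\le R_B$.*

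*Proof.* We show that the two sets agree outside the $B$-bad components. An isolated vertex belongs to either set exactly when it has been released. In an inactive component, neither process infects anything, because the first infected vertex would have to lie in $r$ links.

Let $\Gamma$ be active and not $B$-bad. We prove by induction on $i\le t$ that $I_i$ and $X_i$ agree on $V(\Gamma)$, and that every link $(f,s)\in\Gamma$ with $s\le i$ satisfies
$$u_{\lceil s\rceil}\notin V(\Gamma),\qquad (f,s)\text{ is realised if and only if it is accepted}.\tag{6}$$
This is clear for $i=0$.

At most one link $(f,s)$ of $\Gamma$ has $s\in(i-1,i]$. If there is one, we claim that $I_{i-1}\cap V(\Gamma)\subset U_{i-1}$. Take $v$ in the left-hand side. Then $v\in X_{i-1}$, so $\Gamma$ contains a seed or $r$ earlier links, and is therefore heavy. The vertex $v$ entered $X$ at an event $s'\le i-1$. Since $\Gamma$ is not bad, $s'<s-B-1$. For $j=\lceil s'\rceil$ we have $v\in I_j$ and $|I_j|\le j+B<i$. Vertices are used in order of infection, so $I_j\subset U_{i-1}$. This proves the claim.

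The claim gives $u_i\notin V(\Gamma)$ and $f\cap U_i=f\cap I_{i-1}=f\cap X_{s-}$. This proves (6).

Now take any set $S\supset I_{i-1}$ and any $v\in V(\Gamma)\setminus S$. The neighbours of $v$ found by step $i$ form the union of the sets $(f\setminus\{v\})\cup\{u_{\lceil s\rceil}\}$ over the realised links at $v$. These sets are pairwise disjoint, because $\Gamma$ is a tree, the integers $\lceil s\rceil$ are distinct, and (6) holds. So the number of these neighbours in $S$ equals the load of $v$ with respect to $S$. The two closure operations therefore agree on $V(\Gamma)$. ∎

## 4. Fluctuations of the local process

In Sections 4 and 5 we assume $a\le T$. All estimates are uniform over schedules.

Let $\mathsf m$ be the intensity of $\Pi_T$. Define a measure $\mu$ on clusters by using $\mathsf m^{\otimes m}/m!$ on clusters with $m$ links. By the Mecke formula, the components of $\Pi_T$ have intensity
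$$d\nu(\Gamma)=\mathbb P(\text{no link of }\Pi_T\text{ meets }V(\Gamma))\,d\mu(\Gamma).$$
Say that a family $\mathcal S$ of clusters has *weight $O(x)$* if $\int_{\mathcal S}L^{|\Gamma|}d\mu=O_L(x)$ for every fixed $L\ge1$.

**Lemma 7.** *The clusters with $m$ links that contain a given vertex have $\mu$-measure at most $(C\varepsilon)^m$. Moreover:*

(a) *the active clusters have weight $O(\tau)$;*

(b) *the heavy clusters and the active non-trees have weight $O(\varepsilon\tau)$;*

(c) *the $B$-bad clusters have weight $O(1+\varepsilon B)$;*

(d) *the active clusters with an event in $(s,t]$ have weight $O(t-s+\sigma(t)-\sigma(s))$.*

*Proof.* Order the links by breadth-first search from the given vertex. The $i$th link is found from the $j_i$th discovered vertex, where $j_1\le\dots\le j_m\le km$. There are at most $2^{(k+1)m}$ such sequences. The links through a specified vertex have total intensity $qT=K\varepsilon$. This proves the first bound.

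Summing over starting vertices bounds the weight of the active clusters by
$$n\sum_{m\ge r}(CL\varepsilon)^m+a\sum_{m\ge1}(CL\varepsilon)^m=O(\tau).$$
For heavy clusters the first sum starts at $r+1$, and the total is $O(\varepsilon\tau)$. In a non-tree, some link contains a second previously discovered vertex. This gives an extra factor $O(m^2/n)$, so the active non-trees have weight $O(\tau/n)$. This proves (a) and (b).

Given the vertex sets of the links, their times are independent and uniform on $(0,T]$ under $\mu$. Requiring a link time within distance $x$ of another event thus gives a factor $O(m^2x/\tau)$. Requiring a link time in $(s,t]$ gives a factor $O(m(t-s)/\tau)$. Finally, clusters containing a seed released in $(s,t]$ can be counted starting from that seed. This proves (c) and (d). ∎

**Lemma 8.** *Fix $L$. Suppose $|\phi(\Gamma)|\le L|\Gamma|$ and $\{\phi\ne0\}$ has weight $O(x)$. Let $F$ be the sum of $\phi$ over the components of $\Pi_T$. Then $\mathbb EF=\int\phi\,d\nu$ and, for $|\beta|\le1$,*
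$$\log\mathbb Ee^{\beta F}=\int(e^{\beta\phi}-1)\,d\nu+O(\varepsilon\beta^2x).$$

*Proof.* The formula for the mean is the Mecke formula. For $W\subset V$, let $Z(W)$ be $\mathbb Ee^{\beta F}$ computed using only links inside $W$. We prove by induction on $|W|$ that
$$\Big|\log\frac{Z(W)}{Z(W\setminus\{v\})}\Big|\le C_1\varepsilon|\beta|\qquad(v\in W),\tag{7}$$
for a suitable constant $C_1$. We may assume $C_1\varepsilon\le1$.

Let $\Gamma$ be the component of $v$ among the links inside $W$. If $v$ is isolated, put $|\Gamma|=\phi(\Gamma)=0$ and $V(\Gamma)=\{v\}$. Conditioning on $\Gamma$ gives
$$\frac{Z(W)}{Z(W\setminus\{v\})}=\mathbb E\bigg[e^{\beta\phi(\Gamma)}\frac{Z(W\setminus V(\Gamma))}{Z(W\setminus\{v\})}\bigg].$$
By induction, the logarithm of the quantity in brackets has absolute value at most $(L+k)|\beta||\Gamma|$. By Lemma 7, $\mathbb P(|\Gamma|=m)\le(C\varepsilon)^m$. So the expectation is $1+O(\varepsilon|\beta|)$, with an implicit constant independent of $C_1$. Choosing $C_1$ large proves (7).

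The Mecke formula also gives
$$\frac{d}{d\beta}\log Z(V)=\int\phi(\Gamma)e^{\beta\phi(\Gamma)}\frac{Z(V\setminus V(\Gamma))}{Z(V)}\,d\nu(\Gamma).$$
By (7), the ratio is $\exp(O(\varepsilon|\beta||\Gamma|))$. Replacing it by $1$ changes the integral by $O(\varepsilon|\beta|x)$. Now integrate in $\beta$. ∎

Put $\xi(t)=|X_t|-\sigma(t)$ and $\bar\xi(t)=\xi(t)-\mathbb E\xi(t)$. Note that $\xi(0)=0$.

**Lemma 9.**

(a) *For every fixed $L>0$, $\log\mathbb Ee^{LR_B}=O_L(1+\varepsilon B)$.*

(b) *For $s<t$, put $x=t-s+\sigma(t)-\sigma(s)$. Then $\mathbb E|X_t|-\mathbb E|X_s|=O(x)$ and, for $y>0$,*
$$\mathbb P(|\bar\xi(t)-\bar\xi(s)|\ge y)\le2\exp\big(-c\min\{y,y^2/x\}\big).$$

(c) *If $t=\Theta(\tau)$ and $\beta\to0$, then $\log\mathbb Ee^{\beta\bar\xi(t)}=(1+o(1))\beta^2\Sigma(t)/2$.*

(d) *If all seeds are released at time $0$, then for every fixed bounded measurable $\psi$,*
$$\frac\eta\tau\log\mathbb E\exp\Big(\frac1\eta\int_0^T\psi(t/\tau)\,d\xi(t)\Big)\longrightarrow\int_0^K(e^{\psi(u)}-1)u^{r-1}\,du.$$

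*Proof.* For (a), apply Lemmas 7(c) and 8 to $\phi=L|V(\Gamma)|\mathbf 1_{\{\Gamma\text{ is }B\text{-bad}\}}$.

Let $\phi_t(\Gamma)$ count the vertices of $\Gamma$ that are infected but not released by time $t$, when the local process runs on $\Gamma$. Then $\xi(t)$ is the sum of $\phi_t$ over the components. The function $\phi_t-\phi_s$ is supported on the family in Lemma 7(d). Lemma 8 gives the bound on the mean in (b), and also
$$\log\mathbb Ee^{\beta(\bar\xi(t)-\bar\xi(s))}\le C\beta^2x\qquad(|\beta|\le1).$$
Markov's inequality gives the tail bound.

For (c) and (d), Lemma 7(b) shows that, apart from a family of weight $O(\varepsilon\tau)$, the active clusters are seedless trees with exactly $r$ links. Such a tree produces an infection only if it is a *star*, meaning that all its links share a vertex. The centre is then infected when the last link arrives, after which every other vertex has load $2$. So exactly $\eta$ vertices are infected, all at that moment.

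The seedless stars completed by time $t$ have $\mu$-measure
$$(n-a)\frac{(\lambda t)^r}{r!}\prod_{j=0}^{r-1}\binom{n-a-1-j(k-2)}{k-2}=(1+o(1))\frac\tau{\eta r}\Big(\frac t\tau\Big)^r,$$
where the factor $1+o(1)$ does not depend on $t$. On these clusters $d\nu/d\mu=1-O(\varepsilon)$. Apply Lemma 8 to $\phi_t$ for (c), and to $\eta^{-1}\int\psi(t/\tau)\,d\phi_t$ for (d). The remaining clusters and the error term contribute $O(\varepsilon\beta^2\tau)$ to the centred logarithm in (c), and $O(\varepsilon\tau)$ to the logarithm in (d). ∎

## 5. The mean of the local process

**Lemma 10.** *Put $y(t)=\sigma(t)-\mathcal A(t)$. For $0\le t\le T$,*
$$\mathbb E|X_t|=t+y(t)+O\Big(1+\varepsilon\sup_{s\le t}|y(s)|\Big).$$

*Proof.* **Reduction to a tree.** Build a random rooted tree $\mathcal T$ as follows. At each node, links arrive at rate $q$ during $(0,T]$. Each link consists of that node and $k-2$ new children. Every node receives an independent uniform label from $V$, and inherits that label's release time, if it has one. The mean number of children is $O(\varepsilon)$, so the number $N$ of nodes satisfies $\mathbb EN^2=O(1)$.

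Couple $\mathcal T$ by breadth-first search with the component of a uniform vertex in $\Pi_T$. Suppose $j$ vertices have been seen. In both models, the links at the current vertex whose other labels are distinct and unseen are uniformly distributed, and have rate $q(1-O(j/n))$. All other unexamined links at that vertex have total rate $O(qj/n)$. Two new links share a new label with probability $O(1/n)$. So this step fails with probability $O(j/n)$, and the whole coupling fails with probability $O(\mathbb EN^2/n)$. Hence
$$\mathbb E|X_t|=n\,\mathbb P(\text{the root of }\mathcal T\text{ is infected by time }t)+O(1).\tag{8}$$

**The recursion.** For a node $v$, run the local process on the subtree rooted at $v$. Let $M_v(t)$ be $r$ if $v$ is infected by time $t$, and the load of $v$ otherwise. This is nondecreasing in $t$. Let $\zeta(t)=(\zeta_0(t),\dots,\zeta_r(t))$ be its distribution.

While a node is uninfected, the rest of the tree has no influence on its descendants. Consider a link at the root with time $s$ and children $v_2,\dots,v_{k-1}$. While the root is uninfected, this link is accepted exactly when $M_{v_i}(s-)<r$ for all $i$. If it is accepted, its contribution to the root's load at time $t\ge s$ is
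$$J(r,M_{v_2}(t),\dots,M_{v_{k-1}}(t)).$$
Here the first entry accounts for the term $1$ in the load. These expressions are defined for all $t\ge s$ and are nondecreasing in $t$. So the state of an unreleased root is the minimum of $r$ and their sum.

For almost every $s\le t$, the event $\{M_v(s-)<r,\ M_v(t)=i\}$ has probability $\zeta_i(t)$ if $i<r$, and $\zeta_r(t)-\zeta_r(s)$ if $i=r$. Write $\partial_r=\partial/\partial z_r$. By Poisson marking and the symmetry of $J$, the numbers of root links contributing $j=1,\dots,k-1$ are independent Poisson variables with means
$$\vartheta_j(t)=\frac Dn\int_0^t\partial_rP_j\big(\zeta_0(t),\dots,\zeta_{r-1}(t),\zeta_r(t)-\zeta_r(s)\big)\,ds.$$
Thus $\zeta_i(t)=(1-\sigma(t)/n)\pi_i(\vartheta(t))$ for $i<r$.

**Comparison with (2).** Let $z(t),\theta(t)$ solve (2). Since $z_r(s)=s/n$ and $P_j$ vanishes when $z_r=0$, the fundamental theorem of calculus gives
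$$\theta_j(t)=DP_j(z(t))=\frac Dn\int_0^t\partial_rP_j\big(z_0(t),\dots,z_{r-1}(t),z_r(t)-z_r(s)\big)\,ds.$$
So $z$ satisfies the same equations as $\zeta$, with $\mathcal A$ in place of $\sigma$.

Put $\delta=\sup_{s\le t}\|\zeta(s)-z(s)\|$ and $y^*=\sup_{s\le t}|y(s)|$. The functions $\partial_rP_j$ and $\pi_i$ are Lipschitz on the relevant domains, and $DT/n=O(\varepsilon)$. Hence $\|\vartheta(s)-\theta(s)\|=O(\varepsilon\delta)$ for $s\le t$, and $\delta=O(y^*/n+\varepsilon\delta)$. Thus $\delta=O(y^*/n)$. Summing the equations over $i<r$ now gives
$$n\zeta_r(t)-t=y(t)\big(1-\pi_r(\theta(t))\big)+(n-\sigma(t))\big(\pi_r(\vartheta(t))-\pi_r(\theta(t))\big)=y(t)+O(\varepsilon y^*).$$
Combine this with (8). ∎

## 6. Beyond the bottleneck

**Lemma 11.** *For every $L>0$ and all sufficiently large fixed $K$, we have, for large $n$ and all $a$,*
$$\mathbb P(K\tau\le|A_f|\le n-n/d)\le e^{-L\tau}.$$

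*Proof.* Release all seeds at time $0$, so that $T_*=|A_f|$. Give each link an independent uniformly chosen *head* among its vertices. For $t\le\min(T_*,n/2)$ and $v\notin U_t$, let $\chi_{t,v}$ indicate that some link realised at step $t$ has head $v$. Given the past, these indicators are independent, with mean
$$p_t=1-\exp\Big(-\frac\lambda{k-1}\binom{n-t-1}{k-2}\Big)\ge cq.$$
For all other pairs $(t,v)$ with $t\le n/2$, use fresh Bernoulli$(p_t)$ variables. The entries of the resulting array are independent.

Let $Y_t$ count the vertices with $\sum_{s\le t}\chi_{s,v}\ge r$. It is binomial with $n$ trials and success probability at least $\mathbb P(\mathrm{Bin}(t,cq)\ge r)$. If $t\le T_*$, every counted vertex lies in $A_f$. Therefore
$$\mathbb P(t\le|A_f|\le t')\le\mathbb P(Y_t\le t').$$

For $K\tau\le t\le2/q$ we have $\mathbb EY_t\ge cn(qt)^r\ge c'\tau(t/\tau)^r$. This is at least $4t$ if $K$ is large. Apply Chernoff's bound with $t'=2t$ and sum over $t=2^j\lceil K\tau\rceil\le1/q$. This gives
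$$\mathbb P(K\tau\le|A_f|\le1/q)\le2e^{-c''K^r\tau},$$
with $c''$ independent of $K$.

Taking $t=\lceil1/q\rceil$ gives $\mathbb P(1/q\le|A_f|\le c_1n)=e^{-\Omega(n)}$ for a small constant $c_1>0$. Finally, take $t=\lceil c_1n\rceil$. Each vertex is then uncounted with probability at most $e^{-cd}$, so
$$\mathbb P(n-Y_t\ge n/d)\le(ed\,e^{-cd})^{n/d}=e^{-\Omega(n)}.$$
Since $n\gg\tau$, the lemma follows. ∎

## 7. The window and moderate deviations

Choose $K$ so that Lemma 11 holds with $L=1$. Suppose that
$$t_0=\Theta(\tau),\qquad t_0\le\hat t,\qquad \sqrt\tau\le\Delta=o(\tau),\qquad |a-\mathcal A(t_0)|\le\Delta.$$
Put $\omega=\min\{\varepsilon^{-1/4},(\tau/\Delta)^{1/16}\}$, which tends to infinity. Release the seeds according to the schedule
$$\sigma(t)=\min\Big\{a,\ \big\lceil\mathcal A(\min\{\lfloor t\rfloor,t_0\})+\omega^2\Delta\big\rceil\Big\}.$$
This is nondecreasing and equals $a$ from time $\lfloor t_0\rfloor$ onwards. It also satisfies $\sigma(t)-\sigma(s)=O(t-s+1)$. Let $G=\bar\xi(t_0)$.

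**Proposition 12.** *Fix $\delta>0$. Outside an event of probability $O(e^{-c\omega\Delta^2/\tau})$, the following hold.*

(a) *If $a-\mathcal A(t_0)+G\le-\delta\Delta$, then $|A_f|\le t_0$.*

(b) *If $a-\mathcal A(t_0)+G\ge\delta\Delta$, then $|A_f|>t_0$. If in addition $t_0=\hat t$, then $\mathrm{Perc}$ occurs.*

*Proof.* **Step 1: uniform estimates.** We show that, outside an event of the stated probability,
$$R_B=O(\Delta/\omega+\varepsilon B)\quad\text{for all integers }B\ge0,\tag{9}$$
$$|\bar\xi(t)-\bar\xi(s)|=O\big(\omega\Delta(|t-s|/\tau)^{1/4}+\Delta/\omega\big)\quad\text{for all }s,t\in[0,T].\tag{10}$$

By Lemma 9(a), the bound (9) fails for a given $B$ with probability at most $e^{-\Delta/\omega}$. Only $O(\tau)$ values of $B$ matter. Since $\Delta/\omega\ge\max\{\tau^{15/32},\omega\Delta^2/\tau\}$, a union bound suffices.

For (10), let $N$ be least with $T2^{-N}\le\Delta/\omega$. For $0\le j\le N$, divide $[0,T]$ into $2^j$ equal intervals, and put $x_j=\omega\Delta2^{-j/4}$. Note that $2^{3j/4}=O(\tau/\Delta)$. By Lemma 9(b), the increment of $\bar\xi$ over such an interval exceeds $x_j$ in absolute value with probability at most
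$$2\exp\big(-c\min\{x_j,2^jx_j^2/\tau\}\big)\le2\exp\big(-c'\omega2^{j/2}\Delta^2/\tau\big).$$
The sum over all intervals and levels is $O(e^{-c'\omega\Delta^2/\tau})$.

Suppose none of these events occurs. An interval between grid points is a disjoint union of dyadic intervals, with at most two from each level. Summing the bounds $x_j$ proves (10) at grid points. Within an interval of level $N$, both $|X_t|$ and its mean are monotone. The mean changes by $O(\Delta/\omega)$, by Lemma 9(b), and $x_N=O(\Delta/\omega)$. This extends (10) to all $s,t$.

From now on assume (9) and (10). Also exclude the event in Lemma 11, whose probability is at most $e^{-\tau}\le e^{-\omega\Delta^2/\tau}$. For $x\ge0$ we have
$$\Delta+x^2/\tau\ge\Delta^{7/8}(x^2/\tau)^{1/8}\ge\omega^2\Delta(x/\tau)^{1/4}.$$
So (10) gives, uniformly in $t\le T$,
$$\bar\xi(t)=O(\omega\Delta),\qquad \bar\xi(t)=G+o\big(\Delta+(t-t_0)^2/\tau\big).\tag{11}$$

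**Step 2: the queue.** Put $T_1=T$ if $t_0=\hat t$, and $T_1=t_0$ otherwise. Define the nondecreasing function $\Psi(t)=\omega^2\Delta+(t-t_0)_+^2/\tau$. The choice of schedule and (4) give $\sigma(t)-\mathcal A(t)=O(\Psi(t))$ for $t\le T_1$. By Lemma 10,
$$|X_t|-t=\sigma(t)-\mathcal A(t)+\bar\xi(t)+O(1+\varepsilon\Psi(t)).$$
In particular, $|X_t|-t=O(\Psi(t))$.

Let $t\le\min(T_1,T_*)$ be an integer, and put $B=\max_{s\le t}Q_s$. Lemma 6 and (9) give $B=O(\Psi(t)+\varepsilon B)$. Hence $B=O(\Psi(t))$. Apply Lemma 6 and (9) once more, using $\varepsilon\omega^2\to0$. We obtain, uniformly in such $t$,
$$Q_t=\sigma(t)-\mathcal A(t)+\bar\xi(t)+o\big(\Delta+(t-t_0)_+^2/\tau\big).\tag{12}$$

**Step 3: the outcome.** If $\sigma(t)<a$, then $t<t_0$ and $\sigma(t)-\mathcal A(t)\ge\omega^2\Delta$. By (11) and (12), $Q_t>0$. So the exploration cannot stop before all seeds have been released, and $T_*=|A_f|$ by (5).

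If $\sigma(t)=a$, then (11) and (12) give
$$Q_t=\big(a-\mathcal A(t_0)+G\big)+\big(\mathcal A(t_0)-\mathcal A(t)\big)+o\big(\Delta+(t-t_0)^2/\tau\big).$$
In case (a), $T_*\ge\lfloor t_0\rfloor$ would imply $Q_{\lfloor t_0\rfloor}<0$, which is impossible. In case (b), (4) shows that $Q_t>0$ for all $t\le\min(T_1,T_*)$. Hence $|A_f|>T_1$. If $t_0=\hat t$, this means $|A_f|>K\tau$, and so $\mathrm{Perc}$ occurs. ∎

**Proof of Theorem 1.** By Lemma 9(c), the moment generating function of $G/\sqrt{\Sigma(t_0)}$ converges to that of $N(0,1)$. Apply Proposition 12 with $\Delta$ a constant multiple of $\sqrt\tau$, and let $\delta\downarrow0$. For $a=\mathcal A(t_0)+O(\sqrt\tau)$ we get
$$\mathbb P(|A_f|>t_0)=\Phi\bigg(\frac{a-\mathcal A(t_0)}{\sqrt{\Sigma(t_0)}}\bigg)+o(1).\tag{13}$$
When $t_0=\hat t$, the same formula holds for $\mathbb P(\mathrm{Perc})$. Monotonicity in $a$ makes both formulas uniform in $a$. Finally, $\Sigma(\hat t)\sim\eta\tau/r$. ∎

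**Proof of Theorem 3(i).** Since $\mathcal A'=O(1)$, we have $t_a=\Theta(\tau)$. Put $s=\hat t-t_a$. By (4), $s\gg\tau^{3/4}$. For fixed $x\in\mathbb R$, let
$$t_0=t_a+x\sqrt{\Sigma(t_a)}/\mathcal A'(t_a).$$
Then $t_0-t_a=O(\tau^{3/2}/s)=o(s)$. So $t_0<\hat t$ and $\Sigma(t_0)\sim\Sigma(t_a)$. Taylor's formula gives $\mathcal A(t_0)=a+x\sqrt{\Sigma(t_a)}+O(\tau^2/s^2)$, and the error is $o(\sqrt\tau)$. By (13), $\mathbb P(|A_f|\le t_0)\to\Phi(x)$. ∎

**Moderate deviations.** Suppose $\sqrt\tau\ll\Delta=|a-\hat a|\ll\tau$, and take $t_0=\hat t$. By Lemma 9(c) and Gärtner–Ellis, $G/\Delta$ satisfies the large deviation principle with speed $\Delta^2/\Sigma(\hat t)$ and rate $x^2/2$.

By Proposition 12, up to an error $O(e^{-c\omega\Delta^2/\tau})$, the probability of $\mathrm{Fail}$ lies between $\mathbb P(\pm G\ge(1+\delta)\Delta)$ and $\mathbb P(\pm G\ge(1-\delta)\Delta)$. Here the sign is that of $\hat a-a$. The error is negligible because $\omega\to\infty$. Letting $\delta\downarrow0$ gives
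$$-\log\mathbb P(\mathrm{Fail})\sim\frac{r(a-\hat a)^2}{2\eta\tau}.\tag{14}$$

## 8. Large deviations

Suppose $a/\hat a\to\gamma\in(0,\infty)\setminus\{1\}$, and put $b=\gamma(1-1/r)=\lim a/\tau$. Choose $K>b$ so that Lemma 11 holds with some $L>\mathcal I(\gamma)$. Release all seeds at time $0$. Then $T_*=|A_f|$, and $Y(u)=\xi(u\tau)/\tau$ is nondecreasing. All exponents in this section are in units of $\tau/\eta$.

By Lemma 9(a), $\tau^{-1}\log\mathbb P(R_T>\delta\tau)\to-\infty$ for every fixed $\delta>0$. By Lemma 6, we may therefore assume that
$$\big|Q_t/\tau-\big(b+Y(t/\tau)-t/\tau\big)\big|\le\delta\qquad(t\le\min(T,T_*)).\tag{15}$$
By Lemma 9(d) and Gärtner–Ellis, the increments of $Y$ over any fixed partition $(u_i)$ of $[0,K]$ satisfy the large deviation principle with rate
$$\sum_i h\big(y_i,(u_i^r-u_{i-1}^r)/r\big).\tag{16}$$

**The case $\gamma<1$.** We use the tilt corresponding to the optimal trajectory of [2]. Put $\psi_\gamma(u)=-(r-1)\log\max(u,\gamma)$ for $u\le1$, and $\psi_\gamma(u)=0$ for $u>1$.

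If $|A_f|>a^*$, then (15) gives $Y(u)\ge u-b-2\delta$ on $[0,1]$. Integration by parts yields
$$\int\psi_\gamma\,dY=(r-1)\int_\gamma^1\frac{Y(u)}u\,du\ge(r-1)(1-\gamma+b\log\gamma)-O(\delta).$$
Also
$$\int_0^K(e^{\psi_\gamma(u)}-1)u^{r-1}\,du=(1-\gamma)(1-1/r).$$
The difference of the two right-hand sides is $\mathcal I(\gamma)-O(\delta)$. By Markov's inequality and Lemma 9(d), the event $|A_f|>a^*$ therefore has exponent at least $\mathcal I(\gamma)$.

Conversely, take $0<\gamma'<\gamma$, and let $y(u)=\int_0^ue^{\psi_{\gamma'}(s)}s^{r-1}ds$. Then $u-y(u)\le\gamma'(1-1/r)<b$, with equality in the first inequality on $[\gamma',1]$. The same two integrations give
$$\int_0^Kh(y'(u),u^{r-1})\,du=\mathcal I(\gamma').$$
Choose $\delta$ small and the partition fine. If the increments of $Y$ are close enough to those of $y$, then monotonicity gives $b+Y(u)-u>\delta$ on all of $[0,K]$. By (15), this forces $|A_f|>T$. By (16) and the log-sum inequality, this event has exponent at most $\mathcal I(\gamma')$.

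Let $\gamma'\uparrow\gamma$ and apply Lemma 11. We find that $\mathrm{Perc}$ has exponent at most $\mathcal I(\gamma)$. Since $\mathrm{Perc}\subset\{|A_f|>a^*\}$, both events have exponent $\mathcal I(\gamma)$.

**The case $\gamma>1$.** Here $\mathcal I(\gamma)=\min_{u\ge b}h(u-b,u^r/r)$, and
$$u^r/r-(u-b)\ge b-(1-1/r)>0.\tag{17}$$
Enlarge $K$ so that it exceeds a minimiser. Take $\delta$ small enough that $3\delta<b-(1-1/r)$.

By Lemma 11, for the upper bound on the failure probability it suffices to consider $a\le T_*\le T$. Cover $[b-\delta,K]$ by finitely many intervals $[u,u+\delta]$. If $T_*/\tau$ lies in such an interval, then (15) and monotonicity give $Y(u)\le u-b+2\delta$. By (16) and (17), this event has exponent $h(u-b+2\delta,u^r/r)$. A union bound, followed by $\delta\downarrow0$, shows that $\mathrm{Fail}$ has exponent at least $\mathcal I(\gamma)$.

Conversely, fix $u\in(b,K)$. By (15), the event $Y(u)<u-b-2\delta$ forces $T_*\le u\tau$. For small $\delta$ it has exponent $h(u-b-2\delta,u^r/r)$. Letting $\delta\downarrow0$ and optimising over $u$ gives the matching bound.

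**Proof of Theorem 2.** The function $\mathcal I$ is positive and continuous away from $1$. For $\gamma>1$ this follows from (17), and from the fact that the minimised function is jointly continuous and tends to infinity with $y$, locally uniformly in $\gamma$. We also have
$$\mathcal I(\gamma)\sim\frac{(r-1)^2}{2r}(\gamma-1)^2\qquad(\gamma\to1).\tag{18}$$
For $\gamma<1$, this is Taylor's formula. For $\gamma>1$, put $s=b-(1-1/r)$. Taking $u=1$ gives $\mathcal I(\gamma)\le(1+o(1))rs^2/2$. Every minimiser tends to $1$ as $s\downarrow0$, because $u=1$ is the only zero when $s=0$. The inequality $h(y,m)\ge(m-y)^2/(2m)$ for $0\le y\le m$, together with (17), now gives the matching lower bound.

By passing to subsequences, we may assume that $a/\hat a$ converges to some $\gamma$. If $\gamma\ne1$, the theorem follows from the two cases above. If $\gamma=1$, it follows from (14) and (18). ∎

**Proof of Corollary 4.** Suppose no $C_0$ works, and choose a counterexample for each large integer $C_0$. This gives a sequence with $d$, $\tau$ and $|a-\hat a|/\sqrt\tau$ all tending to infinity, and with $a=\Theta(\tau)$. Such a sequence satisfies (1) and contradicts Theorem 2. The last assertion follows from (18), monotonicity in $a$, and the fact that $\tau=\Theta(n)$ for fixed $d$. ∎

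## 9. The uninfected vertices

**Proof of Theorem 3(ii).** By Theorem 1, $\mathrm{Perc}$ holds with high probability. Let $\mathcal L$ be the set of vertices lying in at most $\ell$ edges. These vertices have at most $r-1$ neighbours, so they remain uninfected unless they are seeds.

We have $\lambda\binom{n-1}{k-1}=D-q$. Hence, for fixed $j$, a vertex has degree $j$ with probability $(1+o(1))D^je^{-D}/j!$. For a fixed number of distinct vertices, only $O(n^{k-2})$ of the $k$-sets contain two or more of them. With probability $1-O(q)$ none of these is an edge. Ignoring these $k$-sets makes the degrees independent and preserves the preceding asymptotics.

So the $j$th factorial moment of $|\mathcal L|$ is $(1+o(1))b_n^j$. This gives the claimed limit laws for $|\mathcal L|$. The expected number of seeds in $\mathcal L$ is $o(b_n)$.

It remains to show that, on $\mathrm{Perc}$, the expected number of uninfected vertices outside $\mathcal L$ is $o(b_n+1)$. Split $V\setminus A_f$ into connected components under the neighbour relation. Each component $S$ has $|S|\le n/d$, and each of its vertices has at most $r-1$ neighbours outside $S$.

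Suppose first that $S=\{v\}$ and $v\notin\mathcal L$. Then $v$ has degree between $\ell+1$ and $2^r$. Since $(\ell+1)(k-1)\ge r$, two of its edges share another vertex. Given the degree, this has probability $O(1/n)$. The expected number of such vertices is therefore $O(D^{2^r}e^{-D})=o(1)$.

Now suppose $2\le s=|S|\le n/d$. Each $v\in S$ lies in at most $2^r$ edges that meet $S$ only in $v$. Since $p\binom{n-s}{k-1}=(1-o(1))D$, this has probability at most $e^{-0.9D}$. For a fixed $S$, these $s$ events are independent. They are also independent of the connectivity of $S$, which depends only on $k$-sets with at least two vertices in $S$.

The expected number of connected $s$-sets is at most $n(Cd)^s$. To see this, explore such a set by breadth-first search. The search uses at most $s-1$ distinct edges, each containing a specified earlier vertex and adding at least one new vertex. There are at most $8^s$ choices for the numbers of edges used at successive vertices and the numbers of vertices they add. There are $n$ starting vertices, and each edge contributes a factor at most $n^{k-1}p=O(d)$.

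The expected number of vertices in components of size at least $2$ is thus at most
$$\sum_{s\ge2}sn\big(Cd\,e^{-0.9D}\big)^s=o(ne^{-D})=o(b_n).$$
This completes the proof. ∎
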